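# A short proof of partial data uniqueness for the Neumann-to-Dirichlet map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chung proved that, in dimension at least three, a bounded potential is determined by its Neumann-to-Dirichlet map with inputs on one face of the boundary and measurements on the opposite face. The known proofs rest on a Carleman estimate obtained by pseudodifferential factorization. We give a short, self-contained proof of the full theorem, for both linear and logarithmic weights. The Carleman estimate comes from using one divergence identity twice, the special solutions from an orthogonal projection, and the conclusion from the ordinary Fourier transform.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded domain with smooth boundary and outer unit normal $\nu$. We write $u_\nu=\partial_\nu u$, and $\nabla_T$ for the tangential gradient on $\partial\Omega$. The norms of $L^2(\Omega)$ and $L^2(\partial\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_\partial$.

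For a possibly complex $q\in L^\infty(\Omega)$, put $P_q=-\Delta+q$. We say that $N_q$ *is defined* if the problem $P_qu=0$, $u_\nu=g$ has a unique solution $u\in H^1(\Omega)$ for each $g\in H^{-1/2}(\partial\Omega)$. Then $N_qg=u|_{\partial\Omega}$.

By a *limiting weight* we mean one of the functions
$$
\varphi(x)=\alpha\cdot x\quad(|\alpha|=1),\qquad \varphi(x)=\pm\log|x-p|\quad(p\text{ outside the convex hull of }\overline\Omega).
$$

**Theorem 1** (Chung [4, Theorems 1.1 and 1.2]). *Let $\varphi$ be a limiting weight, and let $\Gamma,Z\subset\partial\Omega$ be open sets with*
$$
\{\varphi_\nu\ge0\}\subset\Gamma,\qquad \{\varphi_\nu\le0\}\subset Z. \tag{1}
$$
*Let $q_1,q_2\in L^\infty(\Omega)$ be such that $N_{q_1}$ and $N_{q_2}$ are defined. If $N_{q_1}g=N_{q_2}g$ on $\Gamma$ for all $g\in C_c^\infty(Z)$, then $q_1=q_2$.*

Neighbourhoods that are not open are covered by passing to their interiors. The main difficulty lies in the following Carleman estimate.

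**Theorem 2.** *Let $\varphi$ be a limiting weight, let $K\subset\{x\in\partial\Omega:\varphi_\nu<0\}$ be compact, and let $q\in L^\infty(\Omega)$. There are $C,\tau_0>0$ with the following property. If $\tau\ge\tau_0$, $u\in H^2(\Omega)$, and $u=0$ on $\partial\Omega\setminus K$, then $w=e^{\tau\varphi}u$ satisfies*
$$
\tau^3\|w\|_\partial^2+\tau\|\nabla_Tw\|_\partial^2+\tau^2\|w\|^2+\|\nabla w\|^2
\le C\big(\|e^{\tau\varphi}P_qu\|^2+\tau\|e^{\tau\varphi}u_\nu\|_\partial^2\big). \tag{2}
$$

This contains Chung's estimate [4, Theorem 1.3], which assumes $u=u_\nu=0$ on $\Gamma$ and $u_\nu=\sigma u$ on $K=\partial\Omega\setminus\Gamma$, with $\sigma$ smooth and bounded independently of $\tau$. In that case the last term of (2) is absorbed by the first. Setting $\tau=1/h$ and multiplying by $h^4$ gives his inequality.

### Previous results and proofs

The Dirichlet-to-Neumann analogues of Theorem 1 are due to Bukhgeim and Uhlmann [1] and to Kenig, Sjöstrand and Uhlmann [10]. Integration by parts also gives Carleman estimates without a Dirichlet condition [11, 12], but boundary terms involving $\nabla_Tw$ then remain. Under a Neumann condition, the term $\|\nabla_Tw\|_\partial^2$ has the wrong sign.

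Chung removes this term in Sections 4–9 of [4]. He localizes and flattens the boundary, separates low and high frequencies, factors the operator into first order pseudodifferential operators, and glues the local estimates. He then builds solutions using the Hahn–Banach theorem and a reflected wave obtained from Borel's lemma. The extension to magnetic potentials [5] starts from this estimate. The extension to forms by Chung, Salo and Tzou [6] adapts the same Fourier argument. I know of no earlier proof that avoids it.

The final recovery of the potential is quoted in [4] from [1, 10]. For logarithmic weights, existing versions of that step use analytic microlocal analysis [7, 10] or a geodesic ray transform on a spherical cap [3, 9].

The recently announced results on arbitrary boundary patches, discussed in [2], concern Dirichlet inputs and smooth coefficients. They do not contain Theorem 1.

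### What is new

The contribution is the proof. The only gain in the statements is that (2) allows arbitrary Neumann data. There are three simplifications.

1. **The Carleman estimate (§2).** We apply a Rellich–Pohozaev identity with $\varphi$ and with a second weight $\psi\le\varphi$, and add the results. The bad boundary term cancels. The argument is global, treats linear and logarithmic weights together, and needs no Fourier analysis or convexification.

2. **The solutions (§3).** One orthogonal projection gives $H^2$ solutions with admissible Neumann data. No reflected wave is needed.

3. **The recovery (§4).** For logarithmic weights, an explicit amplitude and a projective change of variables give a Fourier transform on an open cone, just as for linear weights.

Several ideas are borrowed. Cancelling Neumann boundary terms with a second weight is a device from parabolic control theory; see Fursikov and Imanuvilov [8]. There both weights are pseudoconvex. Here no convexity is required of $\psi$, and the new point is that its interior error lives in a thin boundary layer, where a Hardy-type inequality controls it. Using a Poincaré inequality in place of convexification follows [1]. The duality in §3 is the Lax–Malgrange argument for Runge approximation, and for Dirichlet data a direct correction of boundary values appears in [9]. The phases and the general form of the amplitudes in §4 come from [7, 10]. Projective maps are classical in tomography, and the central projection $x'/x_n$ is used in [3].

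No result from these papers is used below. Beyond calculus in Sobolev spaces, we need only the Fredholm alternative and $H^2$ regularity for the Neumann problem, and the analyticity of the Fourier transform of a compactly supported function.

## 2. Proof of Theorem 2

It suffices to treat $q=0$, since $\|qw\|^2$ is absorbed by $\tau^2\|w\|^2$ for large $\tau$. Taking real and imaginary parts, we may then assume that $u$ is real. Throughout, $\tau\ge1$, and constants are independent of $u$ and $\tau$.

In $\Omega$, put $m=|\nabla\varphi|^{-2}$ and $f=e^{\tau\varphi}\Delta u$. On $\partial\Omega$, put
$$
c=-\varphi_\nu,\qquad g=e^{\tau\varphi}u_\nu,\qquad Q=|\nabla_Tw|^2-\tau^2|\nabla_T\varphi|^2w^2 .
$$
The functions $w$, $\nabla_Tw$ and $Q$ vanish on $\partial\Omega\setminus K$, and $c$ has a positive lower bound on $K$. Define
$$
B=\big(\tau^2\|w\|_\partial^2+\|\nabla_Tw\|_\partial^2\big)^{1/2},\qquad
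E=\tau^{-1}\|f\|^2+\|g\|_\partial^2+B\|g\|_\partial+\tau^{-1}B^2 .
$$
Errors of size $O(E)$ will be harmless.

### Step 1. An inequality for a general weight

Let $\psi\in C^\infty(\overline\Omega)$ be real and independent of $\tau$, with
$$
\psi\le\varphi\ \text{ on }\overline\Omega,\qquad \psi=\varphi\ \text{ on a neighbourhood of $K$ in }\partial\Omega. \tag{3}
$$
Put $v=e^{\tau\psi}u$ and
$$
X=m\nabla\psi,\qquad b=\tfrac12m\Delta\psi,\qquad M_\psi v=X\cdot\nabla v+bv .
$$
Then
$$
e^{\tau\psi}\Delta u=\Delta v+\tau^2|\nabla\psi|^2v-2\tau m^{-1}M_\psi v. \tag{4}
$$
The product rule gives
$$
\big(\Delta v+\tau^2|\nabla\psi|^2v\big)M_\psi v=\operatorname{div}F+R_\psi, \tag{5}
$$
where
$$
\begin{aligned}
F&=(M_\psi v)\nabla v-\tfrac12\big(|\nabla v|^2-\tau^2|\nabla\psi|^2v^2\big)X,\\
R_\psi&=\big(\tfrac12\operatorname{div}X-b\big)|\nabla v|^2-\sum_{j,k}(\partial_jX_k)\,\partial_jv\,\partial_kv-v\,\nabla b\cdot\nabla v\\
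&\qquad+\tau^2\Big(b|\nabla\psi|^2-\tfrac12\operatorname{div}\big(|\nabla\psi|^2X\big)\Big)v^2 .
\end{aligned}
$$
Since $v\in H^2(\Omega)$, we have $F\in W^{1,1}(\Omega)$, so the divergence theorem applies. We need two facts about the remainder:
$$
|R_\psi|\le C\big(|\nabla v|^2+\tau^2v^2\big),\qquad R_\varphi=0. \tag{6}
$$
The first is clear. For the second, when $\psi=\varphi$ the pair $(X,b)$ is $(\alpha,0)$ or $\pm(x-p,\frac{n-2}2)$. So the first two terms of $R_\varphi$ cancel and the third is zero. The fourth vanishes because $b|\nabla\varphi|^2=\frac12\Delta\varphi$ and $|\nabla\varphi|^2X=\nabla\varphi$.

By (3), $v=w$ on all of $\partial\Omega$. Hence
$$
F\cdot\nu=\tfrac12m\psi_\nu\big(v_\nu^2+\tau^2\psi_\nu^2w^2-Q\big)+v_\nu\big(m\nabla_T\psi\cdot\nabla_Tw+bw\big),
$$
where we used $\nabla_T\psi=\nabla_T\varphi$ on $K$. Substitute $v_\nu=\tau\psi_\nu w+e^{\tau\psi}u_\nu$. Since $|e^{\tau\psi}u_\nu|\le|g|$, this gives
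$$
\begin{aligned}
F\cdot\nu={}&\tfrac12m\psi_\nu\big(2\tau^2\psi_\nu^2w^2-Q\big)+\tfrac\tau2\,m\psi_\nu\nabla_T\psi\cdot\nabla_T(w^2)\\
&+O\big(\tau w^2+g^2+\tau|g||w|+|g||\nabla_Tw|\big).
\end{aligned}
$$
Integrating by parts on the closed manifold $\partial\Omega$, we see that the second term has integral $O(\tau\|w\|_\partial^2)$. Thus all terms but the first have integral $O(E)$.

Now multiply (4) by $M_\psi v$, integrate, and use (5) together with
$$
|e^{\tau\psi}\Delta u\,M_\psi v|\le|f|\,|M_\psi v|\le \tau m^{-1}(M_\psi v)^2+\frac{mf^2}{4\tau}.
$$
We obtain the basic inequality
$$
\tau\int_\Omega m^{-1}(M_\psi v)^2+\frac12\int_{\partial\Omega}m\psi_\nu\big(Q-2\tau^2\psi_\nu^2w^2\big)\le\int_\Omega R_\psi+CE. \tag{7}
$$

We also record a gradient bound. By Green's formula,
$$
\int_\Omega\big(|\nabla v|^2-\tau^2|\nabla\psi|^2v^2\big)=\int_\Omega\nabla u\cdot\nabla(e^{2\tau\psi}u)\le\|f\|\|v\|+\|g\|_\partial\|w\|_\partial ,
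$$
and therefore
$$
\|\nabla v\|^2\le C\big(\tau^2\|v\|^2+E\big). \tag{8}
$$

### Step 2. The second weight

The coefficient of $Q$ in (7) is proportional to $\psi_\nu$, which equals $-c$ when $\psi=\varphi$. We now construct a weight with $\psi_\nu=c/2$ on $K$. Choose three real smooth functions on $\overline\Omega$:

- $d$, positive in $\Omega$ and equal to $\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$;
- $k$, positive on $\overline\Omega$ and equal to $c$ on $K$;
- $\eta$, zero near $K$ and equal to $1$ on $\{x\in\partial\Omega:\varphi_\nu\ge0\}$.

From now on, let
$$
\rho=\tfrac32kd+\eta^2\ge0,\qquad\psi=\varphi-\rho,\qquad v=e^{\tau\psi}u=e^{-\tau\rho}w .
$$
Then (3) holds, and $\psi_\nu=-c+\frac32c=c/2$ on $K$.

At a zero of $\rho$ we have $d=\eta=0$. Such a point lies on $\partial\Omega$ and has $\varphi_\nu<0$, so $\nabla\rho\cdot\nabla\varphi=-\frac32k\varphi_\nu>0$ there. By compactness, there are $C_1,C_2>0$ with
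$$
1\le C_1\nabla\rho\cdot\nabla\varphi+C_2\rho^2\quad\text{on }\overline\Omega. \tag{9}
$$
Indeed, choose $C_1$ so that the first term exceeds $1$ near $\{\rho=0\}$, and then choose $C_2$ large.

### Step 3. The interior error is small

For any real $\ell\in C^\infty(\overline\Omega)$, the divergence theorem applied to $\frac12e^{2\ell}w^2\nabla\varphi$ gives
$$
\int_\Omega e^{2\ell}(\nabla \ell\cdot\nabla\varphi)\,w^2=\frac12\int_{\partial\Omega}e^{2\ell}\varphi_\nu w^2-\int_\Omega e^{2\ell}m^{-1}w\,M_\varphi w .
$$
Taking $\ell=\varphi$ and using Young's inequality, we get the Poincaré inequality
$$
\|w\|^2\le C\big(\|w\|_\partial^2+\|M_\varphi w\|^2\big). \tag{10}
$$
Taking $\ell=-\tau\rho\le0$, we get the Hardy-type inequality
$$
\tau\int_\Omega(\nabla\rho\cdot\nabla\varphi)\,v^2\le C\big(\|w\|_\partial^2+\|v\|\,\|M_\varphi w\|\big).
$$
Multiply (9) by $\tau^2v^2$ and integrate. Since $\tau\rho|v|=\tau\rho e^{-\tau\rho}|w|\le|w|$, the last inequality yields
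$$
\tau^2\|v\|^2\le C\big(\tau\|w\|_\partial^2+\tau\|v\|\,\|M_\varphi w\|+\|w\|^2\big).
$$
By Young's inequality, (10), and $\tau\|w\|_\partial^2\le E$, it follows that $\tau^2\|v\|^2\le C(\|M_\varphi w\|^2+E)$. With (6) and (8), this gives
$$
\int_\Omega|R_\psi|\le C\big(\|M_\varphi w\|^2+E\big). \tag{11}
$$

### Step 4. Adding the two inequalities

Since $R_\varphi=0$, inequality (7) for the weight $\varphi$ reads
$$
\tau\int_\Omega m^{-1}(M_\varphi w)^2+\frac12\int_Kmc\,\big(2\tau^2c^2w^2-Q\big)\le CE. \tag{12}
$$
Next take (7) for the weight $\psi$, drop its first term, multiply by $2$, and use (11):
$$
\frac12\int_Kmc\,\big(Q-\tfrac12\tau^2c^2w^2\big)\le C\big(\|M_\varphi w\|^2+E\big). \tag{13}
$$
In the sum of (12) and (13), $Q$ cancels:
$$
\tau\int_\Omega m^{-1}(M_\varphi w)^2+\frac34\tau^2\int_Kmc^3w^2\le C\big(\|M_\varphi w\|^2+E\big).
$$
For large $\tau$, this gives $\tau\|M_\varphi w\|^2+\tau^2\|w\|_\partial^2\le CE$. Returning to (13) and the definition of $Q$, we get $\|\nabla_Tw\|_\partial^2\le CE$ as well. Hence
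$$
\tau\|M_\varphi w\|^2+B^2\le CE. \tag{14}
$$

By (14), (10), and (8) for the weight $\varphi$, the left side of (2) is at most $C\tau E$. It remains to bound $E$. In (14), the terms $\tau^{-1}B^2$ and $B\|g\|_\partial$ of $E$ can be absorbed by taking $\tau$ large and using Young's inequality. So $B^2$, and hence $E$, is at most $C(\tau^{-1}\|f\|^2+\|g\|_\partial^2)$. This proves (2). ∎

## 3. Solutions with restricted Neumann data

Suppose $N_q$ is defined, so that the homogeneous Neumann problem has only the zero solution. By the Fredholm alternative and elliptic regularity, the problem $P_qu=f$, $u_\nu=g$ has a solution $u\in H^2(\Omega)$ for all $f\in L^2(\Omega)$ and $g\in C^\infty(\partial\Omega)$. For open $\Sigma\subset\partial\Omega$, let
$$
S(q,\Sigma)=\{u\in H^2(\Omega):\ P_qu=0,\ u_\nu\in C_c^\infty(\Sigma)\}.
$$
We use Green's formula in the following form. If $U,u\in H^2(\Omega)$ and $U_\nu=0$, then
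$$
\int_\Omega(P_qU)\,u=\int_\Omega U\,P_qu+\int_{\partial\Omega}U\,u_\nu. \tag{15}
$$
Dot products of complex vectors are bilinear.

**Proposition 3.** *Suppose $N_q$ is defined, $\varphi$ is a limiting weight, and $\Sigma\supset\{\varphi_\nu\ge0\}$ is open in $\partial\Omega$. Let $\Phi,a\in C^\infty(\overline\Omega)$ satisfy*
$$
\operatorname{Re}\Phi=\varphi,\qquad\nabla\Phi\cdot\nabla\Phi=0,\qquad2\nabla\Phi\cdot\nabla a+(\Delta\Phi)a=0. \tag{16}
$$
*Then for each large $\tau$ there is $u\in S(q,\Sigma)$ with $\|e^{-\tau\Phi}u-a\|\le C\tau^{-1/2}$.*

*Proof.* Let $r$ be the component of $a$ orthogonal to the subspace $e^{-\tau\Phi}S(q,\Sigma)$ of $L^2(\Omega)$. The distance from $a$ to this subspace is $\|r\|$, so it suffices to show that $\|r\|\le C\tau^{-1/2}$.

Let $U\in H^2(\Omega)$ solve $P_qU=e^{-\tau\Phi}\overline r$, $U_\nu=0$. For $u\in S(q,\Sigma)$, orthogonality and (15) give $\int_{\partial\Omega}Uu_\nu=0$. Since $u_\nu$ ranges over all of $C_c^\infty(\Sigma)$, we have $U=0$ on $\Sigma$. Theorem 2, with $K=\partial\Omega\setminus\Sigma$, yields
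$$
\tau\|e^{\tau\varphi}U\|+\tau^{3/2}\|e^{\tau\varphi}U\|_\partial\le C\|r\| .
$$
By (16), $P_q(e^{\tau\Phi}a)=e^{\tau\Phi}P_qa$. So (15) with $u=e^{\tau\Phi}a$ gives
$$
\|r\|^2=\int_\Omega\overline r\,a=\int_\Omega e^{\tau\Phi}U\,P_qa+\int_{\partial\Omega}e^{\tau\Phi}U\,(\tau\Phi_\nu a+a_\nu)\le C\big(\tau^{-1}+\tau^{-1/2}\big)\|r\| .
$$
Hence $\|r\|\le C\tau^{-1/2}$. ∎

## 4. Proof of Theorem 1

Put $q=q_1-q_2$, extended by zero outside $\Omega$.

### An identity for amplitudes

Let $u_1\in S(q_1,Z)$ and $u_2\in S(q_2,\Gamma)$. Let $\tilde u\in S(q_2,Z)$ have the same Neumann data as $u_1$, and put $U=\tilde u-u_1$. Then $P_{q_2}U=qu_1$ and $U_\nu=0$. By hypothesis, $U=0$ on $\Gamma$. So (15) gives
$$
\int_\Omega q\,u_1u_2=\int_{\partial\Omega}U\,\partial_\nu u_2=0 .
$$

Suppose that $(\Phi,a_1)$ and $(\Phi,a_2)$ both satisfy (16). Then $(-\Phi,a_1)$ satisfies (16) for the limiting weight $-\varphi$. By (1) and Proposition 3, we can choose $u_1\in S(q_1,Z)$ and $u_2\in S(q_2,\Gamma)$ so that
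$$
e^{\tau\Phi}u_1\to a_1,\qquad e^{-\tau\Phi}u_2\to a_2\qquad\text{in }L^2(\Omega)\text{ as }\tau\to\infty .
$$
Therefore
$$
\int_\Omega q\,a_1a_2\,dx=0. \tag{17}
$$

Condition (1) says that $\varphi_\nu<0$ on $\partial\Omega\setminus\Gamma$ and $\varphi_\nu>0$ on $\partial\Omega\setminus Z$. Both sets are compact, so (1) persists under small changes of $\alpha$ or $p$. We may thus use (17) for all nearby limiting weights.

Write $x=(x',x_n)$, and let
$$
\mathcal C_\delta=\{\xi\in\mathbb R^n:|\xi_n|<\delta|\xi'|\}.
$$
This is a nonempty open set for each $\delta>0$. If the Fourier transform of a compactly supported integrable function vanishes on $\mathcal C_\delta$, then it vanishes identically by analyticity, and the function is zero.

### Linear weights

After a rotation, the given weight is $x_n$. Let $\delta$ be small and $\xi\in\mathcal C_\delta$. Let $\alpha$ be the normalized orthogonal projection of $e_n$ onto $\xi^\perp$, so that $|\alpha-e_n|=O(\delta)$. Since $n\ge3$, there is a unit vector $\beta$ orthogonal to both $\alpha$ and $\xi$. The functions
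$$
\Phi=(\alpha+i\beta)\cdot x,\qquad a_1=e^{-i\xi\cdot x},\qquad a_2=1
$$
satisfy (16) for the weight $\alpha\cdot x$. By (17), $\widehat q=0$ on $\mathcal C_\delta$. Hence $q=0$.

### Logarithmic weights

The given pole is strictly separated from $\overline\Omega$ by a hyperplane. After a rigid motion, the pole is $0$ and $\overline\Omega\subset\{x_n>0\}$. For some $\delta>0$, we may use (17) with any pole $p=(p',0)$ such that $|p'|<\delta$.

Fix such a $p$ and any $\xi'\in\mathbb R^{n-1}$. Since $n\ge3$, there is a unit vector $\omega=(\omega',0)$ with $\omega'\cdot\xi'=0$. Introduce cylindrical coordinates
$$
x-p=t\omega+s\theta,\qquad t\in\mathbb R,\quad s>0,\quad\theta\perp\omega,\quad|\theta|=1 .
$$
They are smooth near $\overline\Omega$, because the axis lies in $\{x_n=0\}$.

Let $\Phi=\pm\log(t+is)$, with the principal branch and the sign of the given weight. Then $\operatorname{Re}\Phi=\pm\log|x-p|$. Since $\Phi$ is holomorphic in $t+is$,
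$$
\nabla\Phi\cdot\nabla\Phi=\Phi_t^2+\Phi_s^2=0,\qquad
\Delta\Phi=\Phi_{tt}+\Phi_{ss}+\frac{n-2}s\Phi_s=\frac{n-2}s\Phi_s .
$$
Every smooth function of the form $a=s^{1-n/2}A(\theta)$ therefore satisfies (16), because
$$
2\nabla\Phi\cdot\nabla a=2\Phi_sa_s=-\frac{n-2}{s}\Phi_s\,a .
$$
We have $x_n=s\theta_n$ and $\xi'\cdot(x'-p')=s\,\xi'\cdot\theta'$. So the two functions
$$
a_1=x_n^{1-n/2}\exp\Big(-i\,\frac{\xi'\cdot(x'-p')}{x_n}\Big),\qquad a_2=x_n^{1-n/2}
$$
are of this form, and (17) becomes
$$
\int_\Omega q(x)\,x_n^{2-n}\exp\Big(-i\,\frac{\xi'\cdot(x'-p')}{x_n}\Big)\,dx=0 .
$$

Substitute $y'=x'/x_n$, $y_n=1/x_n$. This is a diffeomorphism of the upper half-space onto itself, with $dx=y_n^{-n-1}dy$. We obtain
$$
\int\tilde q(y)\,e^{-i(\xi'\cdot y'-(\xi'\cdot p')y_n)}\,dy=0,\qquad
\tilde q(y)=y_n^{-3}\,q\Big(\frac{y'}{y_n},\frac1{y_n}\Big).
$$
The function $\tilde q$ is bounded, has compact support in $\{y_n>0\}$, and does not depend on $\xi'$ or $p'$. As $\xi'$ ranges over $\mathbb R^{n-1}$ and $p'$ over the ball $|p'|<\delta$, the frequencies $(\xi',-\xi'\cdot p')$ cover $\mathcal C_\delta$. So the Fourier transform of $\tilde q$ vanishes on $\mathcal C_\delta$. Hence $\tilde q=0$, and $q_1=q_2$. ∎
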